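\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\area}{\mathrm{area}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dzb}{\partial_{\bar z}}
\let\la\lambda
\let\si\sigma
\let\ep\varepsilon
\let\ph\varphi

\begin{document}

\title{Dirac eigenvalues on surfaces and the theta divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $M$ be a closed Riemannian surface of genus $g\ge1$ with a spin
structure, and let $\rho$ be the distance from the spin structure to the
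theta divisor in the Jacobian. We show that every Dirac eigenvalue satisfies
$$
\la^2\,\area(M)\ \ge\ \Big(\frac1{4\pi}+\frac{4+2\log g}{\rho^2}\Big)^{-1}.
$$
This bound is positive whenever there are no harmonic spinors. It determines
the infimum of $\la^2\,\area(M)$ in every conformal class up to the factor
$5+2\log g$, and this factor cannot be replaced by a constant.
We deduce an estimate by theta constants. We also deduce that every closed
Riemann surface of genus $g$ has at least $2^{g-1}$ spin structures for which
$\la^2\,\area(M)\ge 1/((g+1)(1+\log g))$ holds for all conformal metrics.
There are applications to the Willmore integral of periodic surfaces and to
open surfaces of finite area.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Lower bounds for Dirac eigenvalues which come from the Lichnerowicz formula,
such as Friedrich's \cite{Fr80}, need positive curvature and say nothing about
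surfaces of positive genus. Such bounds do exist in each conformal class,
however. For a closed Riemann surface $M$ with spin structure $\si$ put
$$
\Lambda(M,\si):=\inf\ \la^2\,\area(M),
$$
where the infimum is taken over all conformal metrics and all their Dirac
eigenvalues $\la$. Lott \cite{Lo} showed that $\Lambda(M,\si)>0$ if there are
no harmonic spinors, see also \cite{Am03}. In this case $\sqrt\Lambda$ is
known as the B\"ar--Hijazi--Lott invariant. Lott's argument rests on elliptic
estimates and gives no value for it. For the sphere the value is known.

\begin{theorem}[B\"ar \cite{Ba92}]\label{baer}
For each metric on $S^2$ all Dirac eigenvalues satisfy
$\la^2\,\area(S^2)\ge4\pi$.
\end{theorem}

In positive genus an estimate has to depend on the spin structure. Ammann and
B\"ar \cite{AB} found such estimates for spin structures of Arf invariant $1$.
They are expressed by the area and by a length $\delta(M)$ called the
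spin-cut-diameter. On the torus their bound is always positive. For higher
genus it reads
$$
|\la|\ge\frac{2\sqrt\pi}{(2g+1)\sqrt{\area(M)}}-\frac1{\delta(M)},
$$
which carries information only if $4\pi\delta(M)^2>(2g+1)^2\area(M)$. As they
point out, it may be void although there are no harmonic spinors.

Later work has mostly treated $\Lambda$ as a variational problem. One always
has $\Lambda\le4\pi$ \cite{AGHM}, and if $0<\Lambda<4\pi$, then the infimum is
attained by a possibly singular metric \cite{Am09}. Karpukhin, M\'etras and
Polterovich \cite{KMP} found the minimizers for a range of conformal classes
on the torus. Theorem~\ref{baer} has been extended to multiple eigenvalues by
Ferus, Leschke, Pedit and Pinkall \cite{FLPP} and to higher eigenvalues by
Martynyuk \cite{Mar}. The estimates of \cite{FLPP} also apply in genus $g$,
but there they require a multiplicity which is large compared to $g$. To our
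knowledge, the size of $\Lambda$ on a general surface of genus $g\ge2$ has not
been determined, and no explicit lower bound has been given which is positive
whenever $\Lambda$ is.

The purpose of this paper is to do both, the former up to a factor of order
$\log g$. For a real harmonic 1-form $\eta$ let $D_\eta$ be the Dirac operator
twisted by the flat connection $d+i\eta$. We call
$$
\rho=\rho(M,\si):=\min\{\|\eta\|_{L^2}\ |\ \ker D_\eta\ne0\}
$$
the \emph{theta distance}. It is the distance from $\si$ to the theta divisor
in the flat metric of the Jacobian, and it can be read off from the period
matrix. Our main result is the following.

\medskip\noindent
{\bf Theorem~\ref{main}.}
{\em Let $M$ be a closed surface of genus $g\ge1$ with any Riemannian metric
and any spin structure $\si$. Then each Dirac eigenvalue $\la$ satisfies
$$
\la^2\,\area(M)\ \ge\ \frac{4\pi\rho^2}{\rho^2+4\pi(4+2\log g)} .
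$$
Moreover,
$$
\frac{\min\{4\pi,\rho^2\}}{5+2\log g}\ \le\ \Lambda(M,\si)\ \le\
\min\{4\pi,\rho^2\}.
$$}

Thus a conformal class contains a metric of unit area with a small eigenvalue
if and only if a small flat twist produces a harmonic spinor. No assumption is
made on curvature, systole or diameter. On the sphere the theta divisor is
empty, and the proof gives Theorem~\ref{baer}. Some dependence on the genus is
unavoidable.

\medskip\noindent
{\bf Theorem~\ref{unbounded}.}
{\em The quotient $\min\{4\pi,\rho^2\}/\Lambda$ is unbounded on the set of all
closed spin Riemann surfaces without harmonic spinors.}
\medskip

Theorem~\ref{main} turns eigenvalue estimates into questions about zeros of
theta functions. Let $\theta_\si$ be the Riemann theta function whose
characteristic corresponds to $\si$.

\medskip\noindent
{\bf Theorem~\ref{thetanull}.}
{\em Under the assumptions of Theorem~\ref{main},
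$$
\la^2\,\area(M)\ \ge\ \frac1{1+\log g}\cdot
\frac{|\theta_\si(0)|}{\big(\sum_{\si'}|\theta_{\si'}(0)|^4\big)^{1/4}},
$$
where the sum is over all spin structures.}
\medskip

If we are free to choose the spin structure, then the conformal class drops
out of the estimate altogether.

\medskip\noindent
{\bf Theorem~\ref{best}.}
{\em Every closed Riemann surface of genus $g\ge1$ has at least $2^{g-1}$ spin
structures such that
$$
\la^2\,\area(M)\ \ge\ \frac1{(g+1)(1+\log g)}
$$
for all conformal metrics and all Dirac eigenvalues $\la$.}
\medskip

The proof of Theorem~\ref{main} goes as follows. An eigenspinor has a Gauss
map to the 2-sphere. If $\la^2\area(M)<4\pi$, then a set of points of positive
measure is covered with positive orientation only. The fiber over such a point
yields an effective divisor of degree $g-1$, that is, a point of the theta
divisor. We bound its distance from $\si$ by averaging over the fibers. The
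first step is an intrinsic version of Willmore's proof \cite{Wi} of
$\int H^2\ge4\pi$, and it is close to the degree formulas for spinors in
\cite{FLPP}. What is new is the use of the position of the fibers in the
Jacobian.

Three questions remain open. We do not know the true rate of growth in
Theorem~\ref{unbounded}, nor whether Theorem~\ref{best} holds with a constant
independent of $g$. If there are harmonic spinors, then $\rho=\Lambda=0$, and
we say nothing about the first nonzero eigenvalue.

Section~\ref{spinors} fixes the notation. In Section~\ref{twists} we discuss
the theta distance and prove the upper bound for $\Lambda$. The Gauss map is
studied in Section~\ref{zeros}, and Theorem~\ref{main} is proved in
Section~\ref{estimate}. Section~\ref{theta} contains the results involving
theta functions and Section~\ref{large} the examples for
Theorem~\ref{unbounded}. The last two sections deal with the Willmore integral
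and with open surfaces. A lemma on matrices is deferred to the appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spinors on Riemann surfaces}\label{spinors}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Closed surfaces are assumed to be connected and oriented. A metric makes such
a surface $M$ into a Riemann surface. A spin structure $\si$ is then the same
as a holomorphic square root $S$ of the canonical bundle $K$, and the Dirac
operator $D$ is built from the operator $\dbar$ of $S$ and its adjoint, see
\cite{At,Hi}. We use the following explicit form of this fact.

Let $z$ be a holomorphic coordinate in which the metric is $e^{2u}|dz|^2$.
In the associated unitary frame write a spinor as
$\Psi=e^{-u/2}(\psi_1,\overline{\psi_2})$. Then $\psi_1\sqrt{dz}$ and
$\psi_2\sqrt{dz}$ are globally defined sections of $S$, and
\begin{equation}\label{local}
D\Psi=2e^{-3u/2}\big(-\overline{\dzb\psi_2},\ \dzb\psi_1\big).
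\end{equation}
We use the same letter for a section of $S$ and for its local coefficient. For
a real function $h$ the equation $D\Psi=h\Psi$ becomes
\begin{equation}\label{system}
2\dzb\psi_1=he^u\,\overline{\psi_2},\qquad
2\dzb\psi_2=-he^u\,\overline{\psi_1}.
\end{equation}

Let $a$ be a real 1-form and write $a^{0,1}=a_{\bar z}\,d\bar z$. Then
$|a|=2e^{-u}|a_{\bar z}|$. The Dirac operator twisted by the connection $d+ia$
is $D_a\Psi=D\Psi+ia\cdot\Psi$, where the dot is Clifford multiplication. It is
built in the same way from $\dbar+ia^{0,1}$ and its adjoint. Since $S$ has
degree $g-1$, the index of $\dbar+ia^{0,1}$ is zero. Therefore $D_a$ has a
kernel if and only if $\dbar+ia^{0,1}$ has a kernel on sections of $S$.

The $L^2$-norm of 1-forms is conformally invariant and is denoted by
$\|\cdot\|$. The $L^4$-norm of sections of $S$ and the $L^{4/3}$-norm of
sections of $S\otimes\bar K$ are also conformally invariant. We normalize these
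two as the norms of the local coefficients with respect to Lebesgue measure.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Flat twists and the theta distance}\label{twists}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\cH\cong H^1(M,\RR)$ be the space of real harmonic 1-forms on the closed
surface $M$.

\begin{definition}
Put $\Theta:=\{\eta\in\cH\ |\ \ker D_\eta\ne0\}$. The \emph{theta distance} of
$(M,\si)$ is
$$
\rho=\rho(M,\si):=\inf\{\|\eta\|\ |\ \eta\in\Theta\}.
$$
\end{definition}

The map $\eta\mapsto(S,\dbar+i\eta^{0,1})$ identifies $\cH/2\pi H^1(M,\ZZ)$
with the torus of holomorphic line bundles of degree $g-1$. The set $\Theta$
is the preimage of the theta divisor, which consists of the bundles having a
nonzero holomorphic section. Hence $\Theta$ is closed, and it is nonempty for
$g\ge1$. The number $\rho$ depends only on the conformal class and on $\si$. It
vanishes exactly if there are harmonic spinors.

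\begin{example}
On a torus let $\omega\in H^1(M,\ZZ)$ represent, modulo $2$, the difference
between $\si$ and the trivial spin structure. Then
$\Theta=\pi\omega+2\pi H^1(M,\ZZ)$, and for a flat metric the smallest
eigenvalue of $D^2$ is $\rho^2/\area(M)$.

The relation to \cite{AB} is as follows. Let $\gamma$ be a noncontractible
simple closed curve on which $\omega$ is odd, and let $\alpha$ be a closed
1-form Poincar\'e dual to $\gamma$. For any conformal metric and any
$\eta\in\Theta$ we have
$$
\pi\le\Big|\int_M\eta\wedge\alpha\Big|
\le\|\eta\|\,\|\alpha\|_{L^\infty}\sqrt{\area(M)}.
$$
By \cite[Section~4]{AB} the spin-cut-diameter is the supremum of
$1/\|\alpha\|_{L^\infty}$ over all such $\gamma$ and $\alpha$. Thus
$\rho\ge\pi\delta(M)/\sqrt{\area(M)}$.
\end{example}

One half of the comparison between $\Lambda$ and $\rho$ is easy.

\begin{proposition}\label{upper}
For $g\ge1$ we have $\Lambda(M,\si)\le\min\{4\pi,\rho^2\}$.
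\end{proposition}

\begin{proof}
The inequality $\Lambda\le4\pi$ is proved in \cite{AGHM}. Choose
$\eta\in\Theta$ with $\|\eta\|=\rho$. Take a conformal metric of area $1$ and
multiply it by $|\eta|^2+\ep$. The new metric has area $\rho^2+\ep$, and with
respect to it $|\eta|\le1$. A spinor $\Psi\neq0$ in the kernel of $D_\eta$
satisfies $|D\Psi|=|\eta\cdot\Psi|\le|\Psi|$. So $D^2$ has an eigenvalue at
most $1$. Let $\ep\to0$.
\end{proof}

Let $\Pi$ be the orthogonal projection onto $\cH$. It extends to integrable
1-forms. The genus enters the proof of the main estimate through the next
lemma only.

\begin{lemma}\label{bergman}
There is a continuous function $\beta\ge0$ with $\int_M\beta^2=g$ such that
$\|\Pi a\|\le\int_M\beta\,|a|$ for all integrable real 1-forms $a$.
\end{lemma}

\begin{proof}
Choose an orthonormal basis of $\cH$ of the form
$\eta_1,*\eta_1,\dots,\eta_g,*\eta_g$ and put $\beta^2=\sum_j|\eta_j|^2$. The
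$\RR^{2g}$-valued function with components $\langle a,\eta_j\rangle$ and
$\langle a,*\eta_j\rangle$ has length $\beta|a|$ at each point. Its integral
is the coordinate vector of $\Pi a$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Zeros of spinors and the Gauss map}\label{zeros}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first explain how a section of $S$ which is not holomorphic can still
produce a point of $\Theta$.

\begin{definition}
A zero of a smooth section $\ph$ of $S$ is \emph{of holomorphic type} if, in a
holomorphic coordinate centered at it, $\ph=z^ke^\ell$ on a punctured disk,
where $k\ge1$ and $\ell$ is a bounded smooth function on the punctured disk.
\end{definition}

\begin{example}
Suppose $\ph=Az+B\bar z+O(|z|^2)$ with $|A|>|B|$. Near $0$ the function
$\ph/(Az)$ stays in a compact subset of the disk $\{|w-1|<1\}$, so it has a
bounded logarithm. Hence a zero with positive Jacobian is of holomorphic type.
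\end{example}

\begin{lemma}\label{abel}
Let $\ph$ be a smooth section of $S$ all of whose zeros are of holomorphic
type. Away from the zeros define a real 1-form $a$ by
$\dbar\ph+ia^{0,1}\ph=0$. If $a$ is integrable, then $\Pi a\in\Theta$.
\end{lemma}

\begin{proof}
The zeros are isolated, hence finite in number. Put $\eta=\Pi a$. The Hodge
decomposition gives $a-\eta=df_1+*df_2$ with distributions $f_1,f_2$. Taking
$(0,1)$-parts we find a complex distribution $w$ with
$\dbar w=i(a-\eta)^{0,1}$. Away from the zeros of $\ph$ it is smooth, and there
$$
(\dbar+i\eta^{0,1})(e^w\ph)=e^w(\dbar\ph+ia^{0,1}\ph)=0 .
$$
Near a zero write $\ph=z^ke^\ell$. Then $\dbar\ell=-ia^{0,1}$ on the punctured
disk. This equation holds on the full disk in the sense of distributions,
because $\ell$ is bounded, $a$ is integrable, and the origin can be cut off by
functions whose gradients tend to $0$ in $L^1$. Thus
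$\dbar(w+\ell)=-i\eta^{0,1}$ on the disk, and $w+\ell$ is smooth. It follows
that $e^w\ph=z^ke^{w+\ell}$ extends smoothly over the zero. We have found a
nonzero element of the kernel of $\dbar+i\eta^{0,1}$.
\end{proof}

For the rest of this section let $h$ be a smooth real function, let
$\Psi\not\equiv0$ solve $D\Psi=h\Psi$, and put $W:=\int_Mh^2$. For
$v=(v_1,v_2)$ in the unit sphere $S^3\subset\CC^2$ define sections of $S$ by
$$
\ph_v:=v_1\psi_1+v_2\psi_2,\qquad
\ph_v^\perp:=\bar v_1\psi_2-\bar v_2\psi_1 .
$$
The pair $(\ph_v,\ph_v^\perp)$ is the image of $(\psi_1,\psi_2)$ under a
constant unitary matrix, and \eqref{system} gives
\begin{equation}\label{phiv}
2\dzb\ph_v=he^u\,\overline{\ph_v^\perp}.
\end{equation}
Let $P$ be the invariant probability measure on $S^3$.

\begin{proposition}\label{good}
There is a measurable set $G\subset S^3$ with $P(G)\ge1-W/4\pi$ such that for
$v\in G$ all zeros of $\ph_v$ are of holomorphic type.
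\end{proposition}

\begin{proof}
We begin with the zeros of $\Psi$. By \eqref{system} the vector
$\psi=(\psi_1,\psi_2)$ satisfies $|\dzb\psi|\le C|\psi|$ locally. So
$\dzb\psi=A\psi$ with a bounded measurable complex matrix $A$. The Carleman
similarity principle \cite[Section~2.3]{MS} says that near a zero such a
function is the product of a continuous invertible matrix and a holomorphic
vector. Since $M$ is connected, the zero set $Z$ of $\Psi$ is finite. At each
point of $Z$ we have $\psi=z^k\tilde\psi$ with $k\geq 1$, $\tilde\psi$
continuous and $\tilde\psi(0)\ne0$. For almost every $v$ the number
$v_1\tilde\psi_1(0)+v_2\tilde\psi_2(0)$ is nonzero, and then this point is a
zero of $\ph_v$ of holomorphic type.

On $M\setminus Z$ we have the smooth \emph{Gauss map}
$$
N:=[\psi_1:\psi_2]:M\setminus Z\to\CC P^1 .
$$
The zeros of $\ph_v$ in $M\setminus Z$ form the fiber of $N$ over
$[-v_2:v_1]$. The map $v\mapsto[-v_2:v_1]$ takes $P$ to the invariant area
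measure of total mass $1$. Let $J$ be the Jacobian of $N$ with respect to this
measure and the metric of $M$.

Given $x\in M\setminus Z$, choose $v$ with $\ph_v(x)=0$. Near $x$ the map $N$
is given by $\zeta=\ph_v/\ph_v^\perp$, in an affine coordinate in which the
measure has density $\pi^{-1}(1+|\zeta|^2)^{-2}$. At $x$ we have $\zeta=0$ and,
by \eqref{phiv}, $|\dzb\zeta|=|h|e^u/2$. Therefore
$$
J(x)=\frac{e^{-2u}}{\pi}\big(|\partial_z\zeta|^2-|\dzb\zeta|^2\big)
\ge-\frac{h(x)^2}{4\pi}.
$$
By the area formula the set $N(\{J\le0\})$ has measure at most $W/4\pi$. If
$[-v_2:v_1]$ is not in this set, then all zeros of $\ph_v$ in $M\setminus Z$
have positive Jacobian. By the example they are of holomorphic type.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An estimate for surfaces of any genus}\label{estimate}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We prove the main estimate for a variable potential $h$, since this is needed
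in Section~\ref{willmore}. Put
$$
c_g:=4+2\log g .
$$

\begin{proposition}\label{potential}
Let $M$ be a closed Riemannian spin surface of genus $g\ge1$ and let $h$ be a
smooth real function. If $D\Psi=h\Psi$ has a solution $\Psi\not\equiv0$, then
$$
\int_Mh^2\ \ge\ \frac{4\pi\rho^2}{\rho^2+4\pi c_g}.
$$
\end{proposition}

\begin{proof}
We keep the notation of Section~\ref{zeros}. We may assume $W<4\pi$. Then the
set $G$ of Proposition~\ref{good} has measure
$$
p:=P(G)\ge1-\frac W{4\pi}>0 .
$$
Let $a_v$ be the real 1-form with $\dbar\ph_v+ia_v^{0,1}\ph_v=0$. By
\eqref{phiv},
$$
|a_v|=|h|\,t_v,\qquad\text{where }t_v:=|\ph_v^\perp|/|\ph_v| .
$$
Fix $x\in M\setminus Z$. As a function of $v$, the quotient
$|\ph_v|^2/(|\ph_v|^2+|\ph_v^\perp|^2)$ at $x$ has the same distribution as
$|v_1|^2$, namely the uniform one on $[0,1]$. Hence
\begin{equation}\label{tail}
P\{v\ |\ t_v(x)>r\}=\frac1{1+r^2}.
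\end{equation}
In particular $\int t_v(x)\,dP=\pi/2$. By Fubini's theorem $a_v$ is integrable
for almost every $v$. So Lemma~\ref{abel} gives $\|\Pi a_v\|\ge\rho$ for almost
every $v\in G$, and
\begin{equation}\label{mean}
p\,\rho\le\int_G\|\Pi a_v\|\,dP .
\end{equation}

The second moment of $t_v(x)$ diverges logarithmically, so we truncate. Put
$R:=\sqrt{g/p}$ and write $a_v=a_v'+a_v''$ with $a'_v:=\min\{1,R/t_v\}\,a_v$.
Then
$$
|a_v'|=|h|\min\{t_v,R\},\qquad|a_v''|=|h|\,(t_v-R)_+ .
$$
At every $x\in M\setminus Z$ we obtain from \eqref{tail}
\begin{align*}
\int_G\min\{t_v,R\}^2\,dP
&=\int_0^{R^2}P\big(G\cap\{t_v^2>r\}\big)\,dr\\
&\le\int_0^{g/p}\min\Big\{p,\frac1r\Big\}\,dr=1+\log g
\end{align*}
and
$$
\int_{S^3}(t_v-R)_+\,dP=\int_R^\infty\frac{dr}{1+r^2}\le\frac1R .
$$
For $a_v'$ we use that $\Pi$ does not increase the $L^2$-norm. This gives
$$
\int_G\|\Pi a_v'\|\,dP\le\sqrt p\,\Big(\int_G\|a_v'\|^2\,dP\Big)^{1/2}
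\le\sqrt{pW(1+\log g)} .
$$
For $a_v''$ we use Lemma~\ref{bergman}. This gives
$$
\int_G\|\Pi a_v''\|\,dP\le\frac1R\int_M\beta\,|h|\le\frac{\sqrt{gW}}R
=\sqrt{pW}.
$$
We insert both estimates into \eqref{mean} and find
$$
\Big(1-\frac W{4\pi}\Big)\rho^2\le p\,\rho^2
\le\big(1+\sqrt{1+\log g}\,\big)^2\,W\le c_g\,W .
$$
This is equivalent to the assertion.
\end{proof}

\begin{theorem}\label{main}
Let $M$ be a closed surface of genus $g\ge1$ with any Riemannian metric and
any spin structure $\si$. Then each Dirac eigenvalue $\la$ satisfies
\begin{equation}\label{mainineq}
\la^2\,\area(M)\ \ge\ \frac{4\pi\rho^2}{\rho^2+4\pi(4+2\log g)} .
\end{equation}
Moreover,
\begin{equation}\label{twosided}
\frac{\min\{4\pi,\rho^2\}}{5+2\log g}\ \le\ \Lambda(M,\si)\ \le\
\min\{4\pi,\rho^2\}.
\end{equation}
\end{theorem}

\begin{proof}
Inequality \eqref{mainineq} is Proposition~\ref{potential} with $h\equiv\la$.
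For $\rho>0$ it says that
$$
\frac1\Lambda\le\frac1{4\pi}+\frac{c_g}{\rho^2}
\le\frac{1+c_g}{\min\{4\pi,\rho^2\}} .
$$
The upper bound is Proposition~\ref{upper}.
\end{proof}

\begin{remark}
For $g=0$ the bundle $S$ has degree $-1$, so none of its sections has only
zeros of holomorphic type. The set $G$ in Proposition~\ref{good} is then empty
and $W\ge4\pi$. This is Theorem~\ref{baer}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Theta constants and the choice of spin structure}\label{theta}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We recall some classical facts, for which we refer to \cite{Fay,Mu}. Let
$g\ge1$. Fix a symplectic basis of $H_1(M,\ZZ)$ and let $\tau=X+iY$ be the
period matrix. Give $\CC^g$ the Hermitian norm $|\xi|^2=\bar\xi^TY^{-1}\xi$,
and write $\xi=x+iy$. If $\eta\in\cH$ has the period vectors $A,B\in\RR^g$,
then $\xi(\eta):=(B-\tau A)/2\pi$ satisfies $\|\eta\|=2\pi|\xi(\eta)|$. By
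Riemann's theorem the spin structures $\si$ correspond bijectively to the pairs
$\mu,\nu\in\{0,1\}^g$, in such a way that $\xi(\Theta)$ is the zero set of
$$
\theta_\si(\xi)=\sum_{n\in\ZZ^g+\mu/2}
\exp\big(\pi i\,n^T\tau n+2\pi i\,n^T(\xi+\nu/2)\big).
$$
Each $\theta_\si$ is an even or an odd function, and
\begin{equation}\label{rhotheta}
\rho(M,\si)=2\pi\min\{|\xi|\ |\ \theta_\si(\xi)=0\}.
\end{equation}
We attach to the spin structures the weights
$$
w_\si:=\frac{|\theta_\si(0)|^4}{\sum_{\si'}|\theta_{\si'}(0)|^4}.
$$
The proof of the next lemma shows that the denominator is positive. For
$w_\si>0$ put
$$
F_\si(\xi):=\exp\Big(\frac\pi2\,\xi^TY^{-1}\xi\Big)\,
\frac{\theta_\si(\xi)}{\theta_\si(0)} .
$$
This is an even entire function with $F_\si(0)=1$ and with the same zeros as
$\theta_\si$.

\begin{lemma}\label{sum}
We have $w_\si\le2^{-g}$ for all $\si$, and
$\sum_{w_\si>0}w_\si|F_\si(\xi)|^4\le e^{2\pi|\xi|^2}$ for all $\xi\in\CC^g$.
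\end{lemma}

\begin{proof}
For $\kappa\in(\ZZ/2\ZZ)^g$ consider the second order theta function
$$
\vartheta_\kappa(\xi)=\sum_{n\in\ZZ^g+\kappa/2}
\exp\big(2\pi i\,n^T\tau n+4\pi i\,n^T\xi\big),
$$
and put $b(\xi)=\sum_\kappa|\vartheta_\kappa(\xi)|^2$. The addition formula
reads
$$
\theta_\si(\xi)^2=\sum_\kappa(-1)^{\kappa^T\nu}\,
\vartheta_\kappa(\xi)\,\vartheta_{\kappa+\mu}(0).
$$
The Cauchy--Schwarz inequality gives $|\theta_\si(0)|^2\le b(0)$. Parseval's
identity in $\nu$, followed by summation over $\mu$, gives
$$
\sum_\si|\theta_\si(\xi)|^4=2^g\,b(\xi)\,b(0).
$$
In the double series for $b$ we take the difference $k$ and the sum $m$ of the
two indices as new indices, and then apply Poisson summation in $m$:
\begin{align*}
b(\xi)&=\sum_{k,m\in\ZZ^g}e^{-\pi k^TYk+4\pi i\,k^Tx}\;
e^{-\pi m^TYm+2\pi i\,m^T(Xk+2iy)}\\
&=\frac{e^{4\pi y^TY^{-1}y}}{\sqrt{\det Y}}\sum_{k,l\in\ZZ^g}
e^{-\pi|l-\tau k|^2}\;e^{4\pi i\,(k^Tx+(l-Xk)^TY^{-1}y)} .
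\end{align*}
Hence $b(0)>0$ and $b(\xi)\le e^{4\pi y^TY^{-1}y}\,b(0)$. We conclude that
$w_\si\le2^{-g}$ and
$$
\sum_{w_\si>0}w_\si|F_\si(\xi)|^4
\le e^{2\pi(x^TY^{-1}x-y^TY^{-1}y)}\,\frac{b(\xi)}{b(0)}\le e^{2\pi|\xi|^2}.
$$
\end{proof}

\begin{theorem}\label{thetanull}
Under the assumptions of Theorem~\ref{main},
$$
\la^2\,\area(M)\ \ge\ \frac{w_\si^{1/4}}{1+\log g}.
$$
\end{theorem}

\begin{proof}
We may assume $w_\si>0$. By \eqref{rhotheta} the function $F_\si$ has a pair of
zeros $\pm\xi_0$ with $|\xi_0|=\rho/2\pi$. Jensen's inequality on the complex
line through $\xi_0$ and Lemma~\ref{sum} give
$$
\frac{r^2}{|\xi_0|^2}\le\max_{|\xi|=r}|F_\si(\xi)|\le w_\si^{-1/4}e^{\pi r^2/2}
$$
for every $r>0$. The choice $r^2=2/\pi$ yields
$\rho^2\ge(8\pi/e)\,w_\si^{1/4}$. So $\min\{4\pi,\rho^2\}\ge9\,w_\si^{1/4}$,
and the claim follows from \eqref{twosided}.
\end{proof}

Since $w_\si\le2^{-g}$, this bound is weak for large genus. Averaging over the
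spin structures gives much more.

\begin{theorem}\label{best}
Every closed Riemann surface of genus $g\ge1$ has at least $2^{g-1}$ spin
structures such that
$$
\la^2\,\area(M)\ \ge\ \frac1{(g+1)(1+\log g)}
$$
for all conformal metrics and all Dirac eigenvalues $\la$.
\end{theorem}

\begin{proof}
Put $s=1/(2\pi(g+1))$. Let $\gamma$ be the Gaussian probability measure on
$\CC^g$ with density proportional to $e^{-|\xi|^2/s}$. For $w_\si>0$ set
$$
m_\si:=\int|F_\si^2-1|^2\,d\gamma=\int|F_\si|^4\,d\gamma-1 .
$$
Here we used that the mean of $F_\si^2$ is $F_\si(0)^2=1$. By Lemma~\ref{sum},
$$
\sum_{w_\si>0}w_\si m_\si\le(1-2\pi s)^{-g}-1
=\Big(1+\frac1g\Big)^g-1<\frac74 .
$$
So the spin structures with $m_\si\le7/2$ have total weight at least $1/2$.
Each weight is at most $2^{-g}$, hence there are at least $2^{g-1}$ of them.
Let $\si$ be one of them.

In orthonormal coordinates the monomials $\xi^\alpha$ are orthogonal in
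$L^2(\gamma)$, with squared norms $\alpha!\,s^{|\alpha|}$. Only monomials of
even positive degree occur in $F_\si^2-1$. The Cauchy--Schwarz inequality
therefore gives
$$
|F_\si(\xi)^2-1|^2\le m_\si\big(\cosh(|\xi|^2/s)-1\big).
$$
At a zero of $F_\si$ this implies $\cosh(|\xi|^2/s)\ge9/7>\cosh(0.7)$. By
\eqref{rhotheta} we get $\rho^2\ge1.4\,\pi/(g+1)>4.3/(g+1)$. Now
\eqref{mainineq} shows
$$
\frac1{\Lambda(M,\si)}\le\frac1{4\pi}+\frac{(g+1)(4+2\log g)}{4.3}
\le(g+1)(1+\log g).
$$
\end{proof}

\begin{example}
Every closed hyperbolic surface of genus $g$, however short its closed
geodesics are, has at least $2^{g-1}$ spin structures for which all Dirac
eigenvalues satisfy $|\la|\ge\big(2g\sqrt{\pi(1+\log g)}\,\big)^{-1}$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Surfaces of large genus}\label{large}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now show that the factor $5+2\log g$ in \eqref{twosided} cannot be replaced
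by a constant.

\begin{theorem}\label{unbounded}
The quotient $\min\{4\pi,\rho^2\}/\Lambda$ is unbounded on the set of all
closed spin Riemann surfaces without harmonic spinors.
\end{theorem}

The examples consist of many tori joined by small necks. The necks are chosen
such that the inverse of $\dbar$ imitates a given matrix. To bound $\Lambda$
from above we use the following lemma.

\begin{lemma}\label{norm}
Suppose that $\dbar:W^{1,4/3}(S)\to L^{4/3}(S\otimes\bar K)$ is invertible. Let
$\|T\|$ be the norm of its inverse $T$ as an operator from $L^{4/3}$ to $L^4$.
Then $\Lambda\le16/\|T\|^2$.
\end{lemma}

\begin{proof}
Let $\psi$ be a smooth section of $S$ with $\|\psi\|_{L^4}=1$, and put
$\kappa=\|\dbar\psi\|_{L^{4/3}}$. The expression
$|\psi|^2+|\dzb\psi/\kappa|^{2/3}$ transforms like $e^u$, and its square has
integral at most $4$. Choose a smooth conformal metric of area at most $4+\ep$
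for which $e^u$ is larger than this expression. By \eqref{local} the spinor
$\Psi=e^{-u/2}(\psi,0)$ satisfies
$$
\|\Psi\|_{L^2}^2=\int|\psi|^2e^u\ge1,\qquad
\|D\Psi\|_{L^2}^2=4\int|\dzb\psi|^2e^{-u}\le4\kappa^2,
$$
where the integrals refer to Lebesgue measure in the charts. Thus
$\Lambda\le16\kappa^2$. The infimum of $\kappa$ is $1/\|T\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unbounded}]
Let $L>0$, let $B$ be the antisymmetric $n\times n$ matrix of
Lemma~\ref{matrix}, and put $C=B^{-1}$. Throughout the proof $s>0$ is a small
parameter. Implied constants may depend on $B$ and $L$, but not on $s$.

\medskip
(a) \emph{The surface.}
Take $n$ copies $\Sigma_1,\dots,\Sigma_n$ of $\CC/(\ZZ+i\ZZ)$. On $\Sigma_j$
choose points $p_{jk}$, $k\ne j$, which are the centers of disjoint embedded
disks of radius $2r$, and put $z_{jk}=z-p_{jk}$. Let $X_j$ be $\Sigma_j$ with
the disks $|z_{jk}|<s|C_{jk}|$ removed. We call these disks the holes. For
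each pair $j\ne k$ glue $X_j$ to $X_k$ by
$$
z_{jk}\,z_{kj}=s^2C_{jk}C_{kj}.
$$
This defines a closed Riemann surface $M_s$. Since $C$ is antisymmetric, we have
$dz_{kj}/dz_{jk}=(sC_{jk}/z_{jk})^2$. So the transition rules
\begin{equation}\label{glue}
\psi_j(z_{jk})=\frac{sC_{jk}}{z_{jk}}\,\psi_k(z_{kj})
\end{equation}
for the coefficients of $\sqrt{dz}$ define a spin structure $S$ on $M_s$. The
rules for $(j,k)$ and for $(k,j)$ are equivalent. We regard sections of $S$ and
of $S\otimes\bar K$ as functions on the disjoint union of the $X_j$, and
vectors in $\CC^n$ as locally constant functions. For a function $f$ let
$If\in\CC^n$ be the vector of its integrals over the $X_j$. The map $I$ has
norm at most $1$ from $L^p$ to $\ell^p$.

\medskip
(b) \emph{The inverse of $\dbar$.}
Fix a smooth function $\chi:\CC\to[0,1]$ which equals $1$ for $|z|\le r$ and
$0$ for $|z|\ge2r$. Let $\ph=(\ph_1,\dots,\ph_n)$, where
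$\ph_j\in W^{1,4/3}(\Sigma_j)$ is holomorphic in the holes. Define $E\ph$ on
$X_j$ by
$$
E\ph:=\ph_j+\sum_{k\ne j}\chi(z_{jk})\,\frac{sC_{jk}}{z_{jk}}\,\ph_k(z_{kj}),
\qquad z_{kj}=\frac{s^2C_{jk}C_{kj}}{z_{jk}} .
$$
Note that $\ph_k$ is evaluated in a hole of $\Sigma_k$. Near the circle joining
$X_j$ and $X_k$, and on both sides of it, $E\ph$ is the sum of the two local
sections given by $\ph_j$ and $\ph_k$ under \eqref{glue}. Hence $E\ph$ is a
$W^{1,4/3}$-section of $S$. On $X_j$,
\begin{equation}\label{dE}
\dbar E\ph=\dzb\ph_j
+s\sum_{k\ne j}\frac{(\dzb\chi)(z_{jk})}{z_{jk}}\,C_{jk}\,\ph_k(z_{kj}).
\end{equation}
By conformal invariance, the $L^4$-norm of $E\ph-\ph$ is at most the
$L^4$-norm of $\ph$ on the holes. For $c\in\CC^n$ we thus have
$Ec=c+O(s^{1/2}|c|)$ in $L^4$. Also $\dbar Ec=s\,Ac$, where $Ac$ is a smooth
function independent of $s$. From $\int_\CC\dzb\chi/z=-\pi$ we get
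$IAc=-\pi Cc$.

Now let $f\in L^{4/3}$ have norm $1$, and put $c=-\pi^{-1}BIf$. Then
$I(f-Ac)=0$. Extend $f-Ac$ by zero to the holes, and let $\ph_j$ be the
solution of $\dzb\ph_j=f-Ac$ on $\Sigma_j$ with mean zero. The Sobolev
inequality on the fixed tori gives $\|\ph\|_{L^4}=O(1)$. On the support of
$(\dzb\chi)(z_{jk})$ we have $z_{kj}=O(s^2)$, while $\ph_k$ is holomorphic on a
disk of radius $s|C_{jk}|$. The mean value inequality shows that
$\ph_k(z_{kj})=O(s^{-1/2})$ there. By \eqref{dE} the linear operator
$Rf:=E\ph+s^{-1}Ec$ satisfies
$$
\dbar Rf=f+O(s^{1/2})\ \text{ in }L^{4/3},\qquad
\pi s\,Rf=-BIf+O(s^{1/2})\ \text{ in }L^4 .
$$
So for small $s$ the operator $\dbar$ is surjective. Its index is zero, hence
it is invertible, and there are no harmonic spinors. The inverse
$T=R(\dbar R)^{-1}$ satisfies
\begin{equation}\label{inverse}
\pi s\,T=-BI+O(s^{1/2})
\end{equation}
as an operator from $L^{4/3}$ to $L^4$. Since $B$ has norm $1$, testing on
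locally constant functions shows $\pi s\|T\|\to1$. By Lemma~\ref{norm} we have
$\Lambda\le20\pi^2s^2$ for small~$s$.

\medskip
(c) \emph{The theta distance.}
We claim that $\rho>2\pi sL$ for small $s$. Otherwise there are, for a sequence
$s\to0$, forms $\eta\in\cH$ with $\|\eta\|\le2\pi sL$ and sections $\psi$ with
$\|\psi\|_{L^4}=1$ and $\psi=T(q\psi)$, where $q=-i\eta_{\bar z}$. Here
$\|q\|_{L^2}=\|\eta\|/2\le\pi sL$. By \eqref{inverse},
$$
\psi=c+O(s^{1/2})\ \text{ in }L^4,\qquad\text{where }
c=-\frac1{\pi s}\,BI(q\psi).
$$
We substitute the first equation into the second and obtain
$c=B(\hat q\,c)+O(s^{1/2})$ with $\hat q=-Iq/(\pi s)$. We have
$|\hat q|_2\le L$ and $|c|_4\to1$. A convergent subsequence yields a
contradiction to Lemma~\ref{matrix}.

For small $s$ we conclude that
$\min\{4\pi,\rho^2\}\ge4\pi^2s^2L^2\ge L^2\Lambda/5$. Since $L$ was arbitrary,
the theorem follows.
\end{proof}

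%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Willmore integral of periodic surfaces}\label{willmore}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

One motivation for \cite{AB} was the Willmore conjecture $\int H^2\ge2\pi^2$.
It has since been proved by Marques and Neves \cite{MN} for all surfaces of
positive genus in $\RR^3$, and by Ni and Wang \cite{NW} for tori in $\RR^n$.
Our estimate never exceeds $4\pi$, so it adds nothing for closed surfaces in
Euclidean space. Flat 3-tori, on the other hand, contain closed minimal
surfaces, and there a lower bound has to depend on the conformal class.

Let $\Gamma$ be a discrete group of translations of $\RR^3$. An immersion
$M\to\RR^3/\Gamma$ induces a metric on $M$. It also induces a spin structure,
by means of the translation invariant framing of $\RR^3/\Gamma$.

\begin{theorem}
Let a closed surface $M$ of genus $g\ge1$ be immersed in $\RR^3/\Gamma$ with
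mean curvature $H$. Let $\rho$ be the theta distance of the induced conformal
and spin structures. Then
$$
\int_MH^2\ \ge\ \frac{4\pi\rho^2}{\rho^2+4\pi(4+2\log g)} .
$$
\end{theorem}

\begin{proof}
The restriction of a parallel spinor of $\RR^3$ gives a nowhere vanishing
solution of $D\Psi=H\Psi$ on $M$, for a suitable sign convention for $H$, see
\cite{Fr98}. Apply Proposition~\ref{potential}.
\end{proof}

\begin{remark}
The bound does not involve $\Gamma$. The same proof works for immersions of the
universal covering on which the deck transformations act by arbitrary
translations. Conversely, let $0<\rho^2<4\pi$. Then $0<\Lambda<4\pi$ by
Theorem~\ref{main}. In this case Ammann \cite{Am09} obtains a conformal
immersion of the latter kind, possibly with branch points, which has constant
mean curvature and satisfies $\int_MH^2=\Lambda\le\rho^2$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
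\section{Open surfaces of finite area}\label{open}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

As in \cite[Section~8]{AB}, the estimates pass to noncompact surfaces. Let
$\la_*^2$ be the infimum of $\|D\Psi\|_{L^2}^2/\|\Psi\|_{L^2}^2$ over all
nonzero smooth spinors with compact support. For a complete metric this is the
bottom of the $L^2$-spectrum of $D^2$.

\begin{theorem}
Let $M$ be an open subset of a closed Riemann surface $\overline M$ of genus
$g\ge1$, equipped with a conformal metric of finite area. Give $M$ the
restriction of a spin structure $\si$ of $\overline M$, and let
$\rho=\rho(\overline M,\si)$. Then
$$
\la_*^2\,\area(M)\ \ge\ \frac{4\pi\rho^2}{\rho^2+4\pi(4+2\log g)} .
$$
For at least $2^{g-1}$ choices of $\si$ we have
$\la_*^2\,\area(M)\ge1/((g+1)(1+\log g))$.
\end{theorem}

\begin{proof}
Let $\Psi\ne0$ have compact support and let $\ep>0$. With a cut-off function we
find a smooth conformal metric on $\overline M$ which agrees with the given one
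near the support of $\Psi$ and has area at most $\area(M)+\ep$. Hence
$$
\frac{\|D\Psi\|_{L^2}^2}{\|\Psi\|_{L^2}^2}
\ge\frac{\Lambda(\overline M,\si)}{\area(M)+\ep}.
$$
Now use Theorems~\ref{main} and \ref{best}.
\end{proof}

This applies to all complete oriented hyperbolic surfaces of finite area and
positive genus, with any number of cusps.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{A lemma about antisymmetric matrices}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $q,c\in\CC^n$ let $qc$ be the componentwise product, and let $|c|_p$ be the
$\ell^p$-norm. The following lemma is in the spirit of Treil's theorem
\cite{Tr} that the structured singular value of a matrix can be much smaller
than its standard upper bound. As there, the matrices come from a singular
integral operator.

\begin{lemma}\label{matrix}
For every $L>0$ there is an invertible antisymmetric complex matrix $B$ with
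the following properties.
\begin{enumerate}
\item[\rm(1)] $B$ has norm $1$ as an operator from $\ell^{4/3}$ to $\ell^4$.
\item[\rm(2)] All off-diagonal entries of $B^{-1}$ are nonzero.
\item[\rm(3)] If $c=B(qc)$ and $|q|_2\le L$, then $c=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Liouville theorem of Brown and Uhlmann \cite[Section~3]{BU}: if
$u\in L^4(\CC)$ satisfies $\dzb u=qu$ with $q\in L^2(\CC)$, then $u=0$.

\medskip
(a) \emph{The matrices.}
For $j\ge1$ consider the slowly damped Cauchy kernel
$$
k_j(z):=\frac{\min\{|z|,1\}^{1/j}}{\pi z}.
$$
It is odd and locally square integrable. Let $Q$ be the unit square and define
$T_j:L^{4/3}(Q)\to L^4(Q)$ by $T_jf=k_j*f$. By Young's inequality, replacing
$k_j$ by an odd continuous function which is close to it in $L^2(\{|z|<2\})$
changes $T_j$ only slightly in norm. Next divide $Q$ into an even number $n$ of
small equal squares, and replace the continuous kernel on each product of two
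squares by its value at the centers. In this way we obtain an operator $T_j'$
with $\|T_j'-T_j\|<1/j$ whose kernel is a step function, given by an
antisymmetric matrix $\sqrt n\,B_j$. After a small perturbation we may assume
that $B_j$ is invertible and satisfies (2).

Identify a vector $c\in\ell^p$ with the step function in $L^p(Q)$ having the
values $n^{1/p}c$. This is isometric, and it is compatible with the product
$L^2\times L^4\to L^{4/3}$. It identifies $B_j$ with the restriction of $T_j'$
to step functions. Averaging over the squares does not increase norms and does
not change $T_j'f$. Hence $\|B_j\|=\|T_j'\|$. The functions $T_j1$ converge
uniformly to the Cauchy transform of the characteristic function of $Q$, which
is not zero on $Q$. So $\|B_j\|$ is bounded away from $0$ for large $j$.

It now suffices to show that, for each $L$, the matrices $B_j$ satisfy (3) for
all large $j$. Then $B=B_j/\|B_j\|$ has the required properties for large $j$.

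\medskip
(b) \emph{Concentration.}
Assume the contrary. Along a subsequence there are functions $\psi_j,q_j$ on
$Q$ with
$$
\psi_j=T_j'(q_j\psi_j),\qquad\|\psi_j\|_{L^4}=1,\qquad\|q_j\|_{L^2}\le L .
$$
Extend them by zero to $\CC$ and put $f_j=q_j\psi_j$ and $u_j=k_j*f_j$. Then
$\|f_j\|_{L^{4/3}}\le L$ and $\|u_j-\psi_j\|_{L^4(Q)}\le L/j$. Consequently
\begin{equation}\label{approx}
\liminf\|u_j\|_{L^4}\ge1,\qquad\|f_j-q_ju_j\|_{L^{4/3}}\to0 .
\end{equation}
Put
$$
m_j:=\sup_{x\in\CC,\ r>0}\ r^{-1/2}\int_{|z-x|<r}|f_j| .
$$
By H\"older's inequality the $m_j$ are bounded. Let $f_j^*$ be the
Hardy--Littlewood maximal function of $f_j$. Following Hedberg \cite{He}, we
split the convolution into dyadic annuli inside and outside a radius $r$. Since
$|k_j(z)|\le1/|z|$, this gives $|u_j|\le C(r f_j^*+r^{-1/2}m_j)$ for all $r>0$.
Optimizing $r$ at each point yields $|u_j|\le Cm_j^{2/3}(f_j^*)^{1/3}$. The
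maximal inequality in $L^{4/3}$ now gives
$$
\|u_j\|_{L^4}\le C\,m_j^{2/3}L^{1/3}.
$$
So the $u_j$ are bounded in $L^4(\CC)$, and by \eqref{approx} there is
$\ep>0$ with $m_j>\ep$ for large $j$. Choose $x_j$ and $r_j$ such that the
expression in the definition of $m_j$ exceeds $\ep$.

\medskip
(c) \emph{The limit.}
Replace $u_j$, $q_j$, $f_j$ by
$$
r_j^{1/2}u_j(x_j+r_jz),\qquad r_j\,q_j(x_j+r_jz),\qquad
r_j^{3/2}f_j(x_j+r_jz).
$$
This preserves their norms in $L^4$, $L^2$ and $L^{4/3}$, respectively, as well
as \eqref{approx}. The integral of $|f_j|$ over the unit disk $\Delta$ now
exceeds $\ep$. By \eqref{approx},
\begin{equation}\label{nonzero}
\liminf\|u_j\|_{L^2(\Delta)}\ge\ep/L .
\end{equation}
Moreover $u_j=\tilde k_j*f_j$ with
$\tilde k_j(z)=\min\{r_j|z|,1\}^{1/j}/(\pi z)$. Pass to a subsequence such that
$\min\{r_j,1\}^{1/j}\to t\in[0,1]$, and such that $q_j\rightharpoonup q$ in
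$L^2$ and $f_j\rightharpoonup f$ in $L^{4/3}$. Then
$\tilde k_j(z)\to t/(\pi z)$ for each $z\ne0$. By dominated convergence this
also holds in $L^{4/3}(\Delta)$ and in $L^4(\CC\setminus\Delta)$. Young's
inequality shows that $u_j-t\,(\pi z)^{-1}*f_j\to0$ in $L^2_{\rm loc}$.

The Cauchy transform maps $L^{4/3}$ boundedly to $W^{1,4/3}_{\rm loc}$, hence
compactly to $L^2_{\rm loc}$. Therefore $u_j$ converges in $L^2_{\rm loc}$ to
$u=t\,(\pi z)^{-1}*f\in L^4(\CC)$. From \eqref{approx} we get $f=qu$, and thus
$\dzb u=t\,q\,u$. The Liouville theorem gives $u=0$, contradicting
\eqref{nonzero}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{Am03}
B.~Ammann, \emph{A spin-conformal lower bound of the first positive Dirac
eigenvalue}, Differential Geom. Appl. \textbf{18} (2003), 21--32.

\bibitem{Am09}
B.~Ammann, \emph{The smallest Dirac eigenvalue in a spin-conformal class and
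cmc immersions}, Comm. Anal. Geom. \textbf{17} (2009), 429--479.

\bibitem{AB}
B.~Ammann and C.~B\"ar, \emph{Dirac eigenvalue estimates on surfaces},
Math. Z. \textbf{240} (2002), 423--449, arXiv:math/0201249.

\bibitem{AGHM}
B.~Ammann, J.-F.~Grosjean, E.~Humbert, and B.~Morel, \emph{A spinorial
analogue of Aubin's inequality}, Math. Z. \textbf{260} (2008), 127--151.

\bibitem{At}
M.~F.~Atiyah, \emph{Riemann surfaces and spin structures}, Ann. Sci. \'Ecole
Norm. Sup. (4) \textbf{4} (1971), 47--62.

\bibitem{Ba92}
C.~B\"ar, \emph{Lower eigenvalue estimates for Dirac operators}, Math. Ann.
\textbf{293} (1992), 39--46.

\bibitem{BU}
R.~M.~Brown and G.~Uhlmann, \emph{Uniqueness in the inverse conductivity
problem for nonsmooth conductivities in two dimensions}, Comm. Partial
Differential Equations \textbf{22} (1997), 1009--1027.

\bibitem{Fay}
J.~D.~Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math.
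352, Springer, 1973.

\bibitem{FLPP}
D.~Ferus, K.~Leschke, F.~Pedit, and U.~Pinkall, \emph{Quaternionic holomorphic
geometry: Pl\"ucker formula, Dirac eigenvalue estimates and energy estimates
of harmonic 2-tori}, Invent. Math. \textbf{146} (2001), 507--593.

\bibitem{Fr80}
T.~Friedrich, \emph{Der erste Eigenwert des Dirac-Operators einer kompakten
Riemannschen Mannigfaltigkeit nichtnegativer Skalarkr\"ummung}, Math. Nachr.
\textbf{97} (1980), 117--146.

\bibitem{Fr98}
T.~Friedrich, \emph{On the spinor representation of surfaces in Euclidean
3-space}, J. Geom. Phys. \textbf{28} (1998), 143--157.

\bibitem{He}
L.~I.~Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math.
Soc. \textbf{36} (1972), 505--510.

\bibitem{Hi}
N.~Hitchin, \emph{Harmonic spinors}, Adv. Math. \textbf{14} (1974), 1--55.

\bibitem{KMP}
M.~Karpukhin, A.~M\'etras, and I.~Polterovich, \emph{Dirac eigenvalue
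optimisation and harmonic maps}, Int. Math. Res. Not. (2024).

\bibitem{Lo}
J.~Lott, \emph{Eigenvalue bounds for the Dirac operator}, Pacific J. Math.
\textbf{125} (1986), 117--126.

\bibitem{MN}
F.~C.~Marques and A.~Neves, \emph{Min-max theory and the Willmore conjecture},
Ann. of Math. (2) \textbf{179} (2014), 683--782.

\bibitem{Mar}
P.~Martynyuk, \emph{Conformally critical metrics and optimal bounds for Dirac
eigenvalues on spin surfaces}, Preprint, 2026, arXiv:2604.14840.

\bibitem{MS}
D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic
topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem{Mu}
D.~Mumford, \emph{Tata lectures on theta I}, Birkh\"auser, 1983.

\bibitem{NW}
R.~Ni and P.~Wang, \emph{The Willmore conjecture for 2-tori in the
$n$-sphere}, Preprint, 2026, arXiv:2612.14351.

\bibitem{Tr}
S.~Treil, \emph{The gap between complex structured singular value $\mu$ and
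its upper bound is infinite}, Preprint.

\bibitem{Wi}
T.~J.~Willmore, \emph{Riemannian geometry}, Oxford University Press, 1993.

\end{thebibliography}

\end{document}
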